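\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{lemma}[subsection]{Lemma}
\DeclareMathOperator{\GK}{GKdim}

\begin{document}
\title[Structure algebras of finite left semi-braces]{A short proof that
structure algebras of finite left semi-braces are Noetherian and PI}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Yang-Baxter equation, semi-brace, structure monoid, Gelfand-Kirillov
dimension; MSC Codes: 16T25, 20M25, 16S36}

\begin{abstract}
Let $B$ be a finite left semi-brace whose $\rho$-map is an anti-homomorphism,
and let $M(B)$ be the structure monoid of the corresponding, possibly
degenerate, solution of the Yang-Baxter equation. Jespers and Van Antwerpen
proved that, over any field $K$, the algebra $KM(B)$ is Noetherian and PI, and
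that it has the same Gelfand-Kirillov dimension as $KM(G)$, where $G$ is the skew
left brace canonically contained in $B$. We give a short proof from the axioms.
It needs neither the structure theory of semi-braces nor the case of skew left
braces. The main step is a change of coordinates on words that embeds $M(B)$ in
a semidirect product. This also determines the Hilbert series of $KM(B)$ in
terms of that of $KM(G)$.
\end{abstract}

\maketitle

\section{Introduction}

A set-theoretic solution of the Yang-Baxter equation consists of a set $X$ and a
map $r\colon X^2\to X^2$ for which $r_1=r\times\mathrm{id}$ and
$r_2=\mathrm{id}\times r$ obey the braid relation $r_1r_2r_1=r_2r_1r_2$. Ring
theory enters the subject through the structure monoid, which has generators $X$
and a relation $xy=uv$ whenever $r(x,y)=(u,v)$, and through its algebra over a
field $K$. For finite involutive non-degenerate solutions, Gateva-Ivanova and
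Van den Bergh \cite{GV} showed that this algebra is Noetherian, satisfies a
polynomial identity and has Gelfand-Kirillov dimension $|X|$. By the work of
Lebed and Vendramin \cite{LV} and of Jespers, Kubat and Van Antwerpen
\cite{JKV}, the same holds for finite bijective non-degenerate solutions, except
that the dimension may be smaller.

Solutions of these two kinds come from Rump's left braces \cite{Rump} and from
the skew left braces of Guarnieri and Vendramin \cite{GuV}. Degenerate solutions
come from left semi-braces, which were defined by Catino, Colazzo and Stefanelli
\cite{CCS} in the left cancellative case and by Jespers and Van Antwerpen
\cite{JV} in general. A left semi-brace $B$ carries a natural map $r_B$, which is
a solution if the $\rho$-map of $B$ is an anti-homomorphism
\cite[Theorem 5.1]{JV}. Wang \cite{Wang} recently proved the converse. For finite
$B$ of this type, the main result of \cite{JV}, Theorem 5.8, states that the
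structure algebra $KM(B)$ is a Noetherian PI-algebra with
$\GK KM(B)=\GK KM(G)\leq |G|$, and that the bound is attained for left braces.
Here $G$ is a skew left brace canonically contained in $B$.

The proof in \cite{JV} first shows that the semigroup of $B$ is completely simple
and introduces Rees matrix coordinates. These are used to factor elements of $B$,
and the factorizations lead to commutation rules between subsets of $M(B)$.
Together with a normal form for words, the rules show that $KM(B)$ is a finite
$KM(G)$-module. The theorem for $G$ itself is then quoted from \cite{LV}. We know
of no other proof in full generality. The later results on structure algebras in
\cite{JKV,CJKV} assume that the solution is left non-degenerate, or that one of
its components depends on a single variable, and in general $r_B$ has neither
property.

In this paper we treat all $B$ at once, skew left braces included. We record a
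word by its partial products $p_i$ in the group of $B$. Writing the semigroup of
$B$ additively, a defining relation of $M(B)$ then becomes the substitution
$$p_i\longmapsto p_{i-1}-\pi(p_i)+p_{i+1},$$
where $\pi$ is the projection of $B$ onto $G$. The new entry depends on the old
one only through $\pi(p_i)$. From this we read off that $M(B)$ embeds in
$A\rtimes B$, where the monoid $A$ is defined by the conjugation relations of the
group $(G,+)$. The pigeonhole principle in $A$ and Hilbert's basis theorem finish
the argument. Beyond these, we quote only two textbook facts on algebras that are
finite modules over a commutative subalgebra. The embedding also shows that
$M(G)\to M(B)$ is injective, which is used tacitly in \cite{JV} when the two
dimensions are compared.

Several ingredients are known, and we reprove what we need. The identities in
Lemma~\ref{identities} and the fact that $G$ is a skew left brace occur in
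\cite[Section 2]{JV}. Lemma~\ref{projection}(3) is in essence in
\cite[Section 4]{Wang}, and for left cancellative $B$ a form of
Lemma~\ref{projection}(2) is in \cite{CKMT}. Embeddings in semidirect products go
back to Etingof, Schedler and Soloviev \cite{ESS}. Our model, and the closest
earlier argument, is the non-degenerate case in \cite{LV,JKV}, from which
Lemma~\ref{powers} is also taken. Describing a solution by a ternary operation
is an idea of Shibukawa \cite{Shi}; see \cite{FS} for the operation $a-b+c$. Our
contribution is Proposition~\ref{embedding}. The embeddings in \cite{LV,JKV} rest
on a bijective $1$-cocycle, and for finite solutions that cocycle is bijective
only in the left non-degenerate case \cite{CJV}. Here the cocycle need not be
injective, and the component in $B$ restores exactly what it forgets.

\section{Left semi-braces and their group component}

We write the semigroup operation additively, although it need not be
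commutative. Thus our $+$ and $0$ are the $\cdot$ and $1_\circ$ of \cite{JV}. The
operation $\circ$ takes precedence over $+$.

\begin{definition}
A left semi-brace is a set $B$ with a semigroup operation $+$ and a group
operation $\circ$ such that, for all $a,b,c\in B$,
\begin{equation}\label{axiom}
a\circ(b+c)=a\circ b+\lambda_a(c),\qquad\text{where }
\lambda_a(c)=a\circ(\overline a+c).
\end{equation}
The group $(B,\circ)$ has identity $0$, and $\overline a$ is the inverse of $a$
in this group. Put
$$\rho_b(a)=\overline{(\overline a+b)}\circ b\qquad\text{and}\qquad
r_B(a,b)=(\lambda_a(b),\rho_b(a)).$$
The map $\rho$ is an anti-homomorphism if $\rho_{a\circ b}=\rho_b\rho_a$ for all
$a,b\in B$. One calls $B$ a skew left brace if $(B,+)$ is a group, and a left
brace if this group is abelian.
\end{definition}

Note that $\lambda_a(b)\circ\rho_b(a)=a\circ b$.

\begin{lemma}\label{identities}
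Let $B$ be a left semi-brace and let $a,b,c\in B$.
\begin{enumerate}
\item $b+c=b+0+c$ and $\lambda_a(c)=0+\lambda_a(c)$.
\item $\lambda_a(b+c)=\lambda_a(b)+\lambda_a(c)$ and
$\lambda_{a\circ b}=\lambda_a\lambda_b$.
\item If $\rho$ is an anti-homomorphism, then $0+a\circ b=0+a+\lambda_a(b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) These are the cases $a=0$ and $b=\overline a$ of \eqref{axiom}.

(2) For the first identity, replace $b$ by $\overline a+b$ in \eqref{axiom}. For
the second,
$$\lambda_{a\circ b}(c)=a\circ b\circ(\overline b\circ\overline a+c)
=a\circ(\overline a+\lambda_b(c))=\lambda_a\lambda_b(c).$$

(3) By definition, $v\circ\overline{\rho_v(u)}=\overline u+v$ for all $u,v\in B$.
Take $c=\rho_a(0)$. Then $a\circ\overline c=0+a$ and
$\rho_{a\circ b}(0)=\rho_b(c)$, so
\[0+a\circ b=a\circ b\circ\overline{\rho_b(c)}=a\circ(\overline c+b)
=0+a+\lambda_a(b).\qedhere\]
\end{proof}

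From now on $B$ is a finite left semi-brace for which $\rho$ is an
anti-homomorphism. Put
$$\pi(b)=0+b+0\qquad\text{and}\qquad G=\pi(B)=0+B+0.$$

\begin{lemma}\label{projection}
The following hold for all $a,b\in B$.
\begin{enumerate}
\item $G$ is a group with identity $0$ under each of $+$ and $\circ$, hence a
skew left brace. The map $\pi\colon(B,+)\to(G,+)$ is a homomorphism that fixes
$G$ pointwise.
\item The maps $\theta_a=\pi\lambda_a|_G$ define an action of $(B,\circ)$ on
$(G,+)$ by automorphisms, and $\pi(a\circ b)=\pi(a)+\theta_a\pi(b)$.
\item $\lambda_a(b)=-\pi(a)+a\circ b$, where the negative is taken in $(G,+)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma~\ref{identities}(1), $\pi$ is additive and
$G=\{g\in B\mid 0+g=g=g+0\}$. In particular $\pi$ fixes $G$. Let $g,h\in G$. Since
$g\circ h=g\circ(0+h)=g+\lambda_g(h)$, we have $0+g\circ h=g\circ h$. The
condition $b+0=b$ is equivalent to $\lambda_{\overline b}(0)=0$, so by
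Lemma~\ref{identities}(2) it passes from $g$ and $h$ to $g\circ h$. Hence $G$ is
closed under $\circ$ and, being finite and non-empty, is a subgroup of
$(B,\circ)$. So $0\in G$, and $(G,+)$ is a monoid with identity $0$. Applying
$\pi$ to Lemma~\ref{identities}(3) gives
\begin{equation}\label{cocycle}
\pi(a\circ b)=\pi(a)+\pi\lambda_a(b).
\end{equation}
Taking $b=\overline a$, we see that every element of $(G,+)$ has a right inverse.
Thus $(G,+)$ is a group.

(2) Taking $b=0$ in \eqref{cocycle} gives $\pi\lambda_a(0)=0$. As $\pi\lambda_a$
is additive, it follows that
$\theta_a\pi(b)=\pi\lambda_a(0+b+0)=\pi\lambda_a(b)$. This turns \eqref{cocycle}
into the stated formula. It also gives
$\theta_a\theta_b=\pi\lambda_a\lambda_b|_G=\theta_{a\circ b}$. Finally,
$\theta_0(g)=\pi(0+g)=g$ for $g\in G$.

(3) By Lemma~\ref{identities}(1) and (3), $\pi(a)+\lambda_a(b)=0+a\circ b$. Add
$-\pi(a)$ on the left and use $0+\lambda_a(b)=\lambda_a(b)$.
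\end{proof}

\section{The structure monoid and its algebra}

We now compare the structure monoid of $B$ with a monoid that depends only on
the group $(G,+)$.

\begin{definition}
The structure monoid $M(B)$ and the conjugation monoid $A$ are
\begin{align*}
M(B)&=\langle x_b,\ b\in B\mid x_ax_b=x_{\lambda_a(b)}x_{\rho_b(a)}
\text{ for all }a,b\in B\rangle,\\
A&=\langle y_g,\ g\in G\mid y_gy_h=y_hy_{-h+g+h}\text{ for all }g,h\in G\rangle.
\end{align*}
Their sets of elements of length $n$ are denoted by $M(B)_n$ and $A_n$.
\end{definition}

The relations of $A$ show that $y_g\mapsto g$ defines a homomorphism
$s\colon A\to(G,+)$. They are preserved by automorphisms of $(G,+)$, so
$(B,\circ)$ acts on $A$ by $\theta_a(y_g)=y_{\theta_a(g)}$. Let $A\rtimes B$ be the
semidirect product, with multiplication $(u,a)(v,b)=(u\,\theta_a(v),a\circ b)$.

\begin{prop}\label{embedding}
The assignment $x_b\mapsto(y_{\pi(b)},b)$ defines an injective homomorphism
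$f\colon M(B)\to A\rtimes B$. For $n\geq1$,
$$f(M(B)_n)=\{(u,b)\in A_n\times B\mid s(u)=\pi(b)\}.$$
\end{prop}

\begin{proof}
Fix $n\geq 1$. By a path we mean a sequence $p=(p_0,\dots,p_n)$ in $B$ with
$p_0=0$. The words $x_{b_1}\cdots x_{b_n}$ correspond bijectively to the paths in
$B$, through $p_i=b_1\circ\dots\circ b_i$. Likewise the words
$y_{g_1}\cdots y_{g_n}$ correspond bijectively to the paths $q$ in $G$, through
$q_i=g_1+\dots+g_i$.

Let $0<i<n$, and apply a defining relation of $M(B)$, from left to right, to the
letters in positions $i$ and $i+1$. This preserves $b_i\circ b_{i+1}$, so only
the entry $p_i$ can change. By \eqref{axiom} and Lemma~\ref{projection}(3), its
new value is
\begin{align*}
p_{i-1}\circ\lambda_{b_i}(b_{i+1})&=p_i\circ(\overline{b_i}+b_{i+1})
=p_{i-1}+\lambda_{p_i}(b_{i+1})\\
&=p_{i-1}-\pi(p_i)+p_{i+1}.
\end{align*}
Denote this operation on paths by $T_i$. A defining relation of $A$, applied in
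the same positions, replaces $q_i$ by $q_{i-1}+g_{i+1}=q_{i-1}-q_i+q_{i+1}$ and
keeps the other entries. So it too acts as $T_i$. Moreover $\pi$, applied to each
entry, commutes with $T_i$ by Lemma~\ref{projection}(1).

The product $(y_{\pi(b_1)},b_1)\cdots(y_{\pi(b_n)},b_n)$ equals
$(y_{g_1}\cdots y_{g_n},p_n)$, where
$$g_i=\theta_{p_{i-1}}\pi(b_i)=-\pi(p_{i-1})+\pi(p_i)$$
by Lemma~\ref{projection}(2). In terms of paths, $f$ is therefore the map
$$p\longmapsto(\pi(p),p_n).$$
It is well defined on $M(B)$, because each $T_i$ commutes with $\pi$ and fixes
the last entry. Every $(u,b)$ in the image satisfies $s(u)=\pi(b)$. Conversely, if
$u$ is represented by the path $q$ and $q_n=s(u)=\pi(b)$, then $(u,b)$ is the
image of $(q_0,\dots,q_{n-1},b)$.

To prove injectivity, let $p$ and $p'$ have the same image in $A\rtimes B$. Each
$T_i$ permutes the finite set of paths in $G$, so on this set its inverse is one
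of its positive powers. Hence some composite of the $T_i$ takes $\pi(p)$ to
$\pi(p')$. After applying that composite to $p$, we may assume that
$\pi(p)=\pi(p')$ as paths, and still $p_n=p'_n$. Changing one entry at a time, we
may further assume that $p$ and $p'$ agree outside a single position $i$, with
$0<i<n$. But $T_i(p)$ depends on $p_i$ only through $\pi(p_i)$. Thus
$T_i(p)=T_i(p')$, and $p$ and $p'$ represent the same element of $M(B)$.
\end{proof}

\begin{lemma}\label{powers}
Let $d=|G|$, and let $C$ be the submonoid of $A$ generated by the elements
$y_g^d$, $g\in G$. Then $C$ is central in $A$, and $A=CF$, where $F$ is the finite
set of elements of length at most $d(d-1)$.
\end{lemma}

\begin{proof}
Since $dg=0$, we have $y_hy_g^d=y_g^dy_{-dg+h+dg}=y_g^dy_h$. A word of length
greater than $d(d-1)$ contains some letter $y_g$ at least $d$ times. The relation
$y_hy_g=y_gy_{-g+h+g}$ moves $y_g$ one place to the left and alters only the
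letter that it passes. Moving the first $d$ occurrences of $y_g$ to the front,
starting with the leftmost, we rewrite the word as $y_g^du$ with $u$ shorter. Now
use induction on the length.
\end{proof}

We recall two standard facts. Suppose that a $K$-algebra $R$ is finitely
generated as a left and as a right module over a commutative subalgebra $Z$. Then
$R$ satisfies a polynomial identity \cite[13.1.13]{MR}, and $\GK R=\GK Z$
\cite[8.2.9]{MR}. We can now prove \cite[Theorem 5.8]{JV}.

\begin{theorem}\label{main}
Let $B$ be a finite left semi-brace for which $\rho$ is an anti-homomorphism, let
$G=0+B+0$ and let $K$ be a field. Then $KM(B)$ is a left and right Noetherian
PI-algebra, and
$$\GK KM(B)=\GK KM(G)\leq|G|.$$
Equality holds if $(G,+)$ is abelian, in particular if $B$ is a left brace.
Moreover, $KM(G)$ embeds naturally in $KM(B)$, and $KM(B)$ is a finitely
generated left and right $KM(G)$-module.
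\end{theorem}

\begin{proof}
Identify $M(B)$ with its image under $f$, and $u\in A$ with $(u,0)$. The algebra
$Z=KC$ is commutative and generated by $d=|G|$ elements. So it is Noetherian and
$\GK Z\leq d$. Since $s(y_g^d)=0=\pi(0)$, Proposition~\ref{embedding} gives
$$Z\subseteq KM(B)\subseteq K[A\rtimes B].$$
Because $(u,b)=(u,0)(1,b)=(1,b)(\theta_{\overline b}(u),0)$, the algebra
$K[A\rtimes B]$ is a finitely generated left and right module over $KA$, and hence
over $Z$ by Lemma~\ref{powers}. It is therefore a Noetherian $Z$-module on each
side, and so is its submodule $KM(B)$. One-sided ideals of $KM(B)$ are
$Z$-submodules, so $KM(B)$ is left and right Noetherian. By the two facts above,
it is PI and $\GK KM(B)=\GK Z$.

All of this applies to $G$ in place of $B$, with the same $A$ and the same $Z$.
Hence $\GK KM(G)=\GK Z$ as well. If $(G,+)$ is abelian, then $A$ is free
commutative of rank $d$, so $Z$ is a polynomial algebra in $d$ variables and
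$\GK Z=d$.

Finally, the embedding of $M(G)$ in $A\rtimes G\subseteq A\rtimes B$ is the
composite of the natural map $M(G)\to M(B)$ with $f$. So the natural map is
injective and $Z\subseteq KM(G)\subseteq KM(B)$, which proves the last statement.
\end{proof}

The equality of the two dimensions has the following exact form.

\begin{corollary}
For all $n\geq1$ we have $|M(B)_n|=\frac{|B|}{|G|}\,|M(G)_n|$.
\end{corollary}

\begin{proof}
By Lemma~\ref{projection}(2), $\pi(a\circ b)=\pi(a)$ if and only if $\pi(b)=0$. So
the fibres of $\pi$ are the sets $a\circ\pi^{-1}(0)$, and each has $|B|/|G|$
elements. Proposition~\ref{embedding} now gives $|M(B)_n|=\frac{|B|}{|G|}|A_n|$
and, applied to $G$, it gives $|M(G)_n|=|A_n|$.
\end{proof}

\end{document}
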